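\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbb S}
\renewcommand{\P}{\mathbb P}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\tr}{tr}

\title{On the universal optimality of the roots of Shub--Smale polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the roots of the Shub--Smale polynomial have the lowest expected logarithmic energy among all point processes on the sphere that arise as random line sections of hypersurfaces of arbitrarily large dimension, and that they are the only minimizer. This class contains the roots of every homogeneous polynomial expression in independent Shub--Smale polynomials, and in particular Gaussian polynomial eigenvalue problems with any complex linear structure. The inequality holds for every number of points and every convex decreasing function of the squared distance, and it extends to polynomial systems. We also show that random hypersurfaces of degree $N$ solve the natural Fekete problem in $\P^m$ up to an error $\pi^2N/(24m)$.
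\end{abstract}

\section{Introduction and Main Results}

Smale's seventh problem \cite{Smale} concerns the logarithmic energy
\[
V(x_1,\ldots,x_N)=-\sum_{i<j}\log\|x_i-x_j\|
\]
of points in the unit sphere $\S^2$. It asks for a polynomial time construction whose energy exceeds the minimum $V_N$ by $O(\log N)$. B\'etermin and Sandier \cite{BS} proved that
\begin{equation}\label{VN}
V_N=\frac\kappa2N^2-\frac{N\log N}{4}+CN+o(N),\qquad \kappa=\frac12-\log2,
\end{equation}
with $C\le-0.0278\ldots$. That this bound is the value of $C$ was conjectured in \cite{BHS} and is the subject of the recent preprint \cite{OAI}. We will only use the upper bound.

One approach to the problem is to solve a random algebraic equation. Armentano, Beltr\'an and Shub \cite{ABS} considered the Shub--Smale polynomial $\sum_k a_k\binom Nk^{1/2}z^k$, with independent standard complex Gaussian $a_k$. They found that its roots, projected to $\S^2$, have expected energy
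\begin{equation}\label{SN}
S_N=\frac\kappa2N^2-\frac{N\log N}{4}-\frac\kappa2N,\qquad -\frac\kappa2=0.0965\ldots
\end{equation}
The eigenvalues of a Gaussian matrix pencil, known as the spherical ensemble, have a larger linear term \cite{AZ}. Armentano, Carrasco and Fiori \cite{ACF} connected the two examples through the polynomial eigenvalue problem (PEVP)
\begin{equation}\label{pevp}
\det\Big(\sum_{i=0}^dG_i\binom di^{1/2}z^i\Big)=0,\qquad N=dr,
\end{equation}
where the $G_i$ are independent $r\times r$ standard Gaussian matrices. They computed its expected logarithmic energy, and the best member of the family turned out to be the scalar one, $r=1$.

This leaves a large supply of candidates. The matrices could be symmetric, sparse or Toeplitz. The determinant could be replaced by a Pfaffian, a resultant, or a polynomial designed for the purpose. In general one may take
\begin{equation}\label{polygaf}
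F=P(f_1,\ldots,f_k),
\end{equation}
where the $f_i$ are independent Shub--Smale polynomials and $P\neq0$ is homogeneous of degree $N$ when its $i$-th variable has weight $\deg f_i$. For equal degrees these are the \emph{polygafs} of Krishnapur \cite{Kri}. Does any of them improve on \eqref{SN}? We show that none does, for any $N$, and that the answer is the same for a wide class of energies.

We represent points of $\P^n=\P(\C^{n+1})$ by unit vectors, and we write
\[
t(a,b)=|\langle a,b\rangle|^2 .
\]
Under the identification $\P^1=\S^2$, the squared Euclidean distance is $4(1-t)$. A \emph{Shub--Smale form} of degree $d$ on $\C^k$ is the centered complex Gaussian form with covariance $\langle a,b\rangle^d$. A \emph{Shub--Smale system} consists of independent Shub--Smale forms. A system of $n$ forms is \emph{regular} if its zero set has codimension $n$.

\begin{defi}
A random configuration of $N=d_1\cdots d_n$ points in $\P^n$ is \emph{sectional of type $(d_1,\ldots,d_n)$} if, for arbitrarily large $k$, it has the law of the zeros of $Q\circ U$, counted with multiplicity. Here $Q$ is some random regular system of degrees $d_1,\ldots,d_n$ on $\C^k$, and $U:\C^{n+1}\to\C^k$ is a uniformly distributed linear isometry independent of $Q$.
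\end{defi}

Nothing is assumed about the law of $Q$. The roots of \eqref{polygaf} are sectional, since each $f_i$ is the restriction of a Shub--Smale form in any number of variables, and these forms are unitarily invariant. Independent uniform points in $\S^2$ are also sectional, with $Q$ a product of linear forms.

We call a continuous function $\varphi:[0,1)\to\R$ \emph{admissible} if it is a convex function of $\log t$. It is then nondecreasing, and we define $\varphi(1)\le+\infty$ as a limit. Its energy is
\[
V_\varphi(x_1,\ldots,x_N)=\sum_{i<j}\varphi(t(x_i,x_j)).
\]
On $\S^2$, every convex nonincreasing function of the squared distance is admissible. This includes the logarithmic potential, the Riesz potentials $\|x-y\|^{-s}$ with $s>0$, and all the completely monotone potentials that define universal optimality in \cite{CK}.

\begin{teo}[Main Theorem]\label{main}
Let $x_1,\ldots,x_N$ be a sectional configuration in $\S^2$, and let $y_1,\ldots,y_N$ be the roots of the Shub--Smale polynomial of degree $N$. Then, for every admissible $\varphi$,
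\begin{equation}\label{ineq}
\E\,V_\varphi(x_1,\ldots,x_N)\ \ge\ \E\,V_\varphi(y_1,\ldots,y_N).
\end{equation}
In particular $\E\,V(x_1,\ldots,x_N)\ge S_N$. Equality holds in this last inequality if and only if the two configurations have the same law.
\end{teo}

By \eqref{VN}, every such ensemble has expected energy at least $V_N+0.124\,N$ for large $N$. This remains true if the polynomial $P$ in \eqref{polygaf} is optimized separately for each $N$.

The inequality extends to systems of equations.

\begin{teo}\label{systems}
Let $x_1,\ldots,x_N$ be a sectional configuration of type $(d_1,\ldots,d_n)$ in $\P^n$, and let $y_1,\ldots,y_N$ be the zeros of the Shub--Smale system with these degrees. Then \eqref{ineq} holds for every admissible $\varphi$.
\end{teo}

Our third result is deterministic, and places $V_N$ and $S_N$ at the two ends of one family of minimization problems. For a hypersurface $Z\subset\P^m$ of degree $N$, let $\mathcal V(Z)$ be the average of $V(Z\cap L)$ over all complex lines $L\cong\S^2$. Let $V_N^{(m)}$ be the infimum of $\mathcal V(Z)$ over all such $Z$. Thus $V_N^{(1)}=V_N$.

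\begin{teo}\label{hyper}
For all $N,m\ge1$,
\[
S_N-\frac{\pi^2}{24}\,\frac Nm\ \le\ V_N^{(m)}\ \le\ S_N .
\]
\end{teo}

A Shub--Smale hypersurface has $\E\,\mathcal V(Z)=S_N$ in every dimension. Its excess over the optimum, per point, therefore tends to zero as $m\to\infty$, uniformly in the degree.

\begin{rmk}
Expected energies of Gaussian zeros were computed in \cite{ABS,FZ,TM}. Among Gaussian polynomials, the Shub--Smale polynomial is singled out by the invariance of its zeros \cite{Sod}. The expression of pair correlations through the chaos expansion of $\log|F|$ comes from Sodin and Tsirelson \cite{ST}, from Shiffman and Zelditch \cite{SZ}, and, for polygafs, from Krishnapur \cite[Ch.~2]{Kri}. The coefficients of this expansion are not explicit for a general $P$. The new ingredient is a sharp lower bound for their generating function, obtained from the Hilbert series of the variety $\{P=0\}$.
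\end{rmk}

Section \ref{tools} contains the tools. In Section \ref{comparisons} we apply them to a fixed system composed with a Gaussian matrix, and in Sections \ref{proofmain} and \ref{proofhyper} we prove the theorems. Section \ref{discussion} gives some consequences and returns to the PEVP.

\section{Technical tools and proof of the main results}

\subsection{Technical tools}\label{tools}

\subsubsection{Algebraic and geometric tools}

Let $\rho$ be the standard Gaussian measure on $\C^k$. For $0<t<1$, two standard Gaussian vectors with correlation $\sqrt t$ have joint density, with respect to $\rho\otimes\rho$, given by the Mehler kernel
\[
K_t(x,y)=\frac1{(1-t)^k}\exp\Big(\frac{2\sqrt t\,\mathrm{Re}\langle x,y\rangle-t\|x\|^2-t\|y\|^2}{1-t}\Big).
\]
We write $e_l$ for the elementary symmetric polynomials and $\|\cdot\|_F$ for the Hilbert--Schmidt norm.

The next lemma is the main step. Its proof starts from the comparison of trace and rank behind the Welch bounds \cite{Wel,DHC}, applied to all degrees at once. The resulting bound does not depend on $k$. For the Main Theorem only the case $n=1$, $l=0$ is needed.

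\begin{lemma}\label{hilbert}
Let $Q$ be a regular system of degrees $d_1,\ldots,d_n$ on $\C^k$, let $\mu$ be a probability measure on $Y=\{Q=0\}$, and let $0\le l\le n$. If $l\ge1$, assume that the gradients $\nabla Q_i(x)$ are independent $\mu$-almost everywhere, and let $U_x$ be a $k\times n$ matrix whose columns are an orthonormal basis of their span. Then
\[
\iint K_t(x,y)\,\|\Lambda^l(U_x^*U_y)\|_F^2\,d\mu(x)\,d\mu(y)\ \ge\ \frac{e_l(t^{d_1-1},\ldots,t^{d_n-1})}{\prod_i(1-t^{d_i})},
\]
where the norm is understood to be $1$ if $l=0$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\mu$ has compact support. Define $v(x)\in\ell^2(\mathbb N^k)$ by
\[
v_\alpha(x)=(1-t)^{-k/4}\exp\Big(-\frac{t\|x\|^2}{2(1-t)}\Big)\Big(\frac{\sqrt t}{1-t}\Big)^{|\alpha|/2}\frac{x^\alpha}{\sqrt{\alpha!}} .
\]
Grade $\ell^2(\mathbb N^k)$ and $\ell^2(\mathbb N^k)\otimes\Lambda^l\C^k$ by $M=|\alpha|$, and let $R$ be multiplication by $t^{M/2}$. Summing the exponential series gives
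\[
|\langle v(x),v(y)\rangle|^2=K_t(x,y),\qquad \langle Rv(x),v(x)\rangle=(1-t)^{-k/2}.
\]
Consider the maps $A(x)=v(x)\otimes\Lambda^lU_x$, defined on $\Lambda^l\C^n$, and the positive trace class operator $T=\int A(x)A(x)^*\,d\mu(x)$. The integral in the statement equals $\tr T^2$. Moreover $(1-t)^{k/4}R^{1/2}A(x)$ is an isometry.

Let $h_M$ be the dimension of the degree $M$ part of $\C[x]/(Q_1,\ldots,Q_n)$. Since $Q$ is a regular sequence,
\[
h(t):=\sum_Mh_Mt^M=\frac{\prod_i(1-t^{d_i})}{(1-t)^k}.
\]
List the $l$-element subsets $J_1,\ldots,J_s$ of $\{1,\ldots,n\}$ so that the numbers $\delta_i=\sum_{j\in J_i}(d_j-1)$ are nondecreasing. Put $\beta_i=t^{\delta_i}/h(t)$ and $\beta_{s+1}=0$, and let
\[
w_i(x)=v(x)\otimes\bigwedge_{j\in J_i}\nabla Q_j(x).
\]
Up to a common scalar factor, the coordinates of the degree $M$ part of $w_i(x)$ are forms of degree $M+\delta_i$ in $x$. As $x$ ranges over $Y$, these parts therefore span a space of dimension at most $h_{M+\delta_i}$.

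Let $\Pi_i$ be the orthogonal projection onto the closed span of all graded parts of all $w_j(x)$ with $j\le i$ and $x\in Y$. These projections increase with $i$ and commute with $R$. They satisfy
\[
\tr(R^2\Pi_i)\le\sum_{j\le i}\sum_Mh_{M+\delta_j}t^M\le\sum_{j\le i}\frac1{\beta_j}.
\]
On the other hand, $R^{1/2}A(x)$ maps an $i$-dimensional subspace into the range of $\Pi_i$. Hence
\[
\tr(TR\Pi_i)=\int\|\Pi_iR^{1/2}A(x)\|_F^2\,d\mu(x)\ge i\,(1-t)^{-k/2}.
\]
Let $B=R\sum_i(\beta_i-\beta_{i+1})\Pi_i$, so that $B^2=R^2\sum_i(\beta_i^2-\beta_{i+1}^2)\Pi_i$. All these coefficients are nonnegative, and summation by parts gives
\[
\tr B^2\le\sum_i\beta_i,\qquad \tr(TB)\ge(1-t)^{-k/2}\sum_i\beta_i .
\]
By Cauchy--Schwarz, $\tr T^2\ge(1-t)^{-k}\sum_i\beta_i$, which is the claim.
\end{proof}

We now describe how the energy of a variety changes when one random equation is added. Give $\P^m$ the Fubini--Study form $\omega=\frac i{2\pi}\partial\bar\partial\log\|a\|^2$. Norms and traces are taken in the Hermitian metric $\partial\bar\partial\log\|a\|^2$. For an effective cycle $X$ of pure dimension $e$, let $\sigma_X$ be the measure $\omega^e$ on $X$, counted with multiplicities. Its mass is $\deg X$. Define
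\[
\En_\varphi(X)=\iint\varphi(t(a,b))\,d\sigma_X(a)\,d\sigma_X(b).
\]
If $X$ consists of $N$ points and $\varphi$ is bounded, this is $2V_\varphi+N\varphi(1)$.

For $e\ge1$, let $\alpha=\partial_a\log t$ and $\beta=\bar\partial_b\log t$, restricted to the tangent spaces of $X$. Before restriction, both have squared norm $(1-t)/t$. Put
\[
I_X(g)=\frac1{e^2}\iint g(t)\,|\alpha|^2|\beta|^2\,d\sigma_X\,d\sigma_X,\qquad \mathcal D\varphi=t\,(t\varphi')'.
\]
A polynomial $\varphi$ is admissible exactly when $\mathcal D\varphi\ge0$ on $[0,1]$.

\begin{lemma}\label{slice}
Let $X\subset\P^m$ have pure dimension $e\ge1$, and let $\varphi$ be a polynomial.

(a) Let $F$ be a random form of degree $d$. Assume that, for unit vectors $a$, the variables $\log|F(a)|^2$ are square integrable, with constant mean and covariance $\sum_{j\ge1}c_jt(a,b)^j$, where $c_j\ge0$. Put $H(t)=\sum_jj^2c_jt^j$. Then
\[
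\E\,\En_\varphi(X\cap\{F=0\})=d^2\,\En_\varphi(X)+I_X(H\,\mathcal D\varphi).
\]

(b) For every integer $p\ge1$ we have $0\le\En_{t^p}(X)\le(\deg X)^2/e$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the trace of $\partial\bar\partial$ on the regular part of $X$. The Poincar\'e--Lelong formula \cite[Ch.~III]{Dem} gives, for $g$ smooth on $\P^m$,
\begin{equation}\label{PL}
\int g\,d\sigma_{X\cap\{F=0\}}=d\int g\,d\sigma_X+\frac1e\int\log|F|^2\,\Delta g\,d\sigma_X .
\end{equation}
By linearity we may take $\varphi=t^p$ with $p\ge1$. Apply \eqref{PL} in both variables and take expectations. The mean of $\log|F|^2$ does not contribute, because $\int\Delta g\,d\sigma_X=0$. We obtain
\[
\E\,\En_\varphi(X\cap\{F=0\})=d^2\,\En_\varphi(X)+\frac1{e^2}\sum_jc_j\iint t^j\,\Delta_a\Delta_bt^p\,d\sigma_X\,d\sigma_X .
\]
Fix $j$, put $q=p+j$, and write $[f]=\iint t^qf\,d\sigma_X\,d\sigma_X$. Part (a) will follow from the identity
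\begin{equation}\label{stokes}
\iint t^j\,\Delta_a\Delta_bt^p\,d\sigma_X\,d\sigma_X=p^2j^2\,[\,|\alpha|^2|\beta|^2\,].
\end{equation}

Let $\theta=\partial_a\bar\partial_b\log t$ and $W=\langle\alpha\otimes\beta,\theta\rangle$. In local holomorphic lifts, $\langle a,b\rangle$ is holomorphic in $(a,\bar b)$. Therefore $\theta$ is holomorphic in $(a,\bar b)$, and
\[
\partial_b\alpha=0,\qquad\bar\partial_b\alpha=\partial_a\beta=\theta,\qquad\Delta_a\log t=\Delta_b\log t=-e .
\]
Differentiating, we find
\[
\Delta_a\Delta_bt^p=t^p\Big((p^2|\alpha|^2-pe)(p^2|\beta|^2-pe)+2p^3\,\mathrm{Re}\,W+p^2|\theta|^2\Big).
\]
Now integrate the divergences of $t^q\alpha$, $t^q\beta$, $t^q|\alpha|^2\beta$, and of $t^q\langle\beta,\theta\rangle$, where the last expression is contracted in the variable $b$. This gives
\[
q[\,|\alpha|^2]=q[\,|\beta|^2]=e[1],\qquad [W]=e[\,|\alpha|^2]-q[\,|\alpha|^2|\beta|^2],\qquad[\,|\theta|^2]=-q[W].
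\]
These integrations by parts are valid even if $X$ is singular. Indeed, each contraction is a wedge product with $\omega^{e-1}$, the factor $t^q$ with $q\ge2$ makes all the forms smooth on $\P^m\times\P^m$, and the current of integration on $X$ is closed. Substituting, the left side of \eqref{stokes} becomes $(p^4-2p^3q+p^2q^2)[\,|\alpha|^2|\beta|^2]$, as required.

The relation $q[\,|\alpha|^2]=e[1]$ also holds for $q=1$, since $t\alpha$ is smooth. As $t|\alpha|^2\le1$ and $t^p\le t$, this proves (b).
\end{proof}

On $X=\P^1$ the variable $t$ is uniform in $[0,1]$. For a binary form $F$ of degree $N$, part (a) therefore reads
\begin{equation}\label{sphere}
\E\,\En_\varphi(\{F=0\})=N^2\int_0^1\varphi\,dt+\int_0^1H(t)\,\mathcal D\varphi(t)\,\frac{(1-t)^2}{t^2}\,dt .
\end{equation}

\subsubsection{Gaussian computations}

We use the complex Wiener chaos decomposition of $L^2(\rho)$, see \cite{Jan}. The chaos of bidegree $(j,j')$ is an eigenspace, with eigenvalue $-(j+j')/2$, of
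\[
\mathcal L=\sum_i\partial_i\bar\partial_i-\frac12\sum_i(x_i\partial_i+\bar x_i\bar\partial_i).
\]
The operator with kernel $K_t$ is $t^{-\mathcal L}$.

Let $Q\ne0$ be a form of degree $N$ on $\C^k$, and let $u=\log|Q|^2\in L^2(\rho)$. Since $u$ is invariant under multiplication of $x$ by a phase, we have $u=\sum_{j\ge0}u_j$ with $u_j$ of bidegree $(j,j)$. Put
\[
c_j(Q)=\|u_j\|^2,\qquad H_Q(t)=\sum_{j\ge1}j^2c_j(Q)\,t^j .
\]
If $G$ is a standard Gaussian matrix with $k$ rows, then $Ga$ and $Gb$ have correlation $\langle a,b\rangle$. Hence $Q\circ G$ satisfies the hypothesis of Lemma \ref{slice}(a) with $H=H_Q$.

\begin{lemma}\label{chaos}
There is a probability measure $\mu$ on $\{Q=0\}$ such that
\[
1+\frac{H_Q(t)}{N^2}=\iint K_t(x,y)\,d\mu(x)\,d\mu(y),\qquad0<t<1 .
\]
\end{lemma}

\begin{proof}
The distribution $\sum_i\partial_i\bar\partial_iu$ is a positive tempered measure supported on $\{Q=0\}$. Let $N\mu$ be its product with the density of $\rho$. By homogeneity, $\mathcal Lu=\sum_i\partial_i\bar\partial_iu-N$. Thus
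\[
N\int g\,d\mu-N\int g\,d\rho=\int u\,\mathcal Lg\,d\rho
\]
whenever $g(x)e^{-\|x\|^2}$ is a Schwartz function. Taking $g=1$ shows that $\mu$ is a probability measure. Taking $g=K_s(x,\cdot)$ gives
\[
\int K_s(x,y)\,d\mu(y)=1-\frac1N\sum_jj\,s^ju_j(x).
\]
Now take the squared norm in $L^2(\rho)$, with $s=\sqrt t$, and use the semigroup identity $\int K_s(x,y)K_s(x,y')\,d\rho(x)=K_t(y,y')$.
\end{proof}

For $Q(x)=x$ on $\C$ we have $\mu=\delta_0$, and the lemma gives the classical values $c_j=1/j^2$. For a Shub--Smale form of degree $N$, the covariance of $\log|F|^2$ is therefore $\sum_jt^{Nj}/j^2$, and its function $H$ is
\[
H^*_N(t)=\frac{N^2t^N}{1-t^N}.
\]

\begin{lemma}\label{dets}
Let $A,B$ be $n\times q$ standard Gaussian matrices. Assume that the pairs formed by their corresponding columns are independent complex Gaussian vectors, with a common cross-covariance $\Sigma$. Then
\[
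\E\big(\det(AA^*)\det(BB^*)\big)=\sum_{l=0}^n\lambda_l\,\|\Lambda^l\Sigma\|_F^2,
\]
where the numbers $\lambda_l\ge0$ depend only on $n$, $q$ and $l$.
\end{lemma}

\begin{proof}
Multiplying $A$ and $B$ on the left by unitary matrices, we may assume that $\Sigma=\mathrm{diag}(s_1,\ldots,s_n)$ with $s_i\ge0$. The function $\det(AA^*)$ is a Hermitian quadratic form in each row of $A$. It is therefore a sum $\sum_Jf_J$ over subsets $J$ of the rows, where $f_J$ lies in the chaos $(1,1)$ of each row in $J$ and does not depend on the other rows. The expectation is $\sum_J\|f_J\|^2\prod_{i\in J}s_i^2$. By symmetry, $\|f_J\|^2$ depends only on $|J|$.
\end{proof}

\subsection{Three comparisons}\label{comparisons}

Throughout this section $Q$ is deterministic and $G$ is a $k\times(n+1)$ standard Gaussian matrix. We begin with the sphere, where $n=1$.

\begin{prop}\label{one}
Every nonzero form $Q$ of degree $N$ satisfies $H_Q\ge H_N^*$ on $(0,1)$. Consequently, the zeros of $Q\circ G$ satisfy \eqref{ineq} for every admissible polynomial $\varphi$.
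\end{prop}

\begin{proof}
Lemmas \ref{chaos} and \ref{hilbert} give $1+H_Q(t)/N^2\ge1/(1-t^N)$. The second claim follows from \eqref{sphere}.
\end{proof}

For $\varphi(t)=t$, the difference between the two expectations in \eqref{sphere} is
\[
\varepsilon(Q)=\int_0^1\big(H_Q(t)-H_N^*(t)\big)\frac{(1-t)^2}t\,dt\ge0 .
\]
We next show that it can be small only if the zeros of $Q\circ G$ are close in law to those of the Shub--Smale polynomial. The first step of the proof is a holomorphic version of the decomposition of Gaussian polynomials into asymptotically Gaussian pieces, for which see Herry, Malicet and Poly \cite{HMP}.

\begin{prop}\label{stable}
Let $Q_\nu$ be nonzero forms of a fixed degree $N$, in any numbers of variables. If $\varepsilon(Q_\nu)\to0$, then the zeros of $Q_\nu\circ G$ converge in law to the roots of the Shub--Smale polynomial.
\end{prop}

\begin{proof}
Normalize $\|Q_\nu\|_{L^2(\rho)}=1$. It suffices to prove convergence along a subsequence.

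\emph{Step 1: description of the limit.} Fix a free ultrafilter. Let $\mathcal H_j$ be the ultraproduct of the spaces of forms of degree $j$ in the variables of $Q_\nu$. This is the Hilbert space of $L^2$-bounded sequences $(A_\nu)$, with inner product $\lim\E(A_\nu\overline{B_\nu})$, modulo null sequences. By hypercontractivity, multiplication $\mathcal H_i\times\mathcal H_j\to\mathcal H_{i+j}$ is continuous.

Call an element of $\mathcal H_j$, $j\ge1$, \emph{primitive} if it is orthogonal to all products of two elements of positive degree. By induction on $j$, polynomials in primitive elements are dense in $\mathcal H_j$. So there is an at most countable orthonormal family of primitive elements $A^1,A^2,\ldots$, of degrees $\delta_i\le N$, such that $(Q_\nu)$ is a limit of polynomials $P_s(A^1,A^2,\ldots)$ of weighted degree $N$.

View a form of degree $j$ as a symmetric tensor. For $0<i<j$, let $M$ be the matrix obtained by separating $i$ of its indices from the others. Up to a constant depending on $i$ and $j$, the operator norm of $M$ is the largest inner product of the form with a product of two unit forms of degrees $i$ and $j-i$. For a primitive element it thus tends to $0$ along the ultrafilter, and so does $\|MM^*\|_F\le\|M\|_{\rm op}\|M\|_F$. Only countably many limits are involved, so we pass to an ordinary subsequence along which they all hold.

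We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Thms.~5.2.7 and 6.2.3]{NP}. They state that a vector of multiple Wiener integrals of fixed orders is asymptotically Gaussian if its covariances converge and the nontrivial self-contractions of each kernel tend to $0$. For the real and imaginary parts of a holomorphic form, these contractions are bounded by a constant times the norms $\|MM^*\|_F$. It follows that the binary forms $A^i_\nu\circ G$ converge jointly in law to independent Shub--Smale forms $g_i$ of degrees $\delta_i$. All moments converge, by hypercontractivity.

Consequently $P_s(g_1,g_2,\ldots)$ converges in $L^2$ to a form $F=P(g_1,g_2,\ldots)$, where $P$ is a series of monomials of weighted degree $N$. Moreover $Q_\nu\circ G$ converges in law to $F$, jointly with the forms $A_\nu^i\circ G$.

\emph{Step 2: the limit is Gaussian.} For $1\le j<N$ and $0<\tau<1/2$, Proposition \ref{one} gives
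\[
c_j(Q_\nu)\int_0^\tau t^{j-1}(1-t)^2\,dt\le\varepsilon(Q_\nu)+2N\tau^N .
\]
Letting $\nu\to\infty$ and then $\tau\to0$, we get $c_j(Q_\nu)\to0$. If $\delta_i<N$, then $|A_\nu^i|^2$ is bounded in $L^2$ and only has components of bidegree $(j,j)$ with $j<N$. Hence
\begin{equation}\label{cov}
\mathrm{Cov}\big(|A_\nu^i|^2,\log|Q_\nu|^2\big)\to0 .
\end{equation}

Fix a unit vector $a$. The variables $\xi_i=g_i(a)$ are independent standard Gaussians. The Carbery--Wright inequality \cite{CW} gives $\rho(|Q_\nu|^2\le\tau)\le C_N\tau^{1/(2N)}$. So $P(\xi)\ne0$ almost surely, and $\log|Q_\nu|^2$ is bounded in every $L^p$. We may therefore pass to the limit in \eqref{cov}, and obtain
\[
\E\big((|\xi_i|^2-1)\log|P(\xi)|^2\big)=0 .
\]
Condition on the other variables, so that $P$ is a polynomial in $\xi_i$. The average of $\log|P|^2$ over the argument of $\xi_i$ is nondecreasing in $|\xi_i|$, and is constant only if this polynomial is constant. The conditional expectation is thus nonnegative, and it vanishes only in that case.

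Hence $P$ does not involve any variable of weight less than $N$. It is a linear combination, of norm one, of the variables of weight $N$, and so $F$ is a Shub--Smale form. The result follows because the zeros of a nonzero binary form depend continuously on it.
\end{proof}

We turn to systems. Here we regard the zeros as the result of cutting a variety of very large dimension by hyperplanes, and compare the energy added by each cut.

\begin{prop}\label{many}
Let $Q$ be a regular system of degrees $d_1,\ldots,d_n$ on $\C^k$, with $k>n$. Then the zeros of $Q\circ G$ satisfy \eqref{ineq} for every admissible polynomial $\varphi$, where $y_1,\ldots,y_N$ are the zeros of the Shub--Smale system with the same degrees.
\end{prop}

\begin{proof}
Almost surely $Q\circ G$ has finitely many zeros, and they then vary continuously under perturbations of $Q$. By Bertini's theorem and dominated convergence, we may assume that $DQ$ has rank $n$ on $Y\setminus\{0\}$, where $Y=\{Q=0\}$.

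For $m\ge n$, let $F$ be either $Q\circ G_m$, with $G_m$ a $k\times(m+1)$ standard Gaussian matrix, or the Shub--Smale system on $\C^{m+1}$. Let $X_m\subset\P^m$ be its zero set. By Sard's theorem, $X_m$ is almost surely of pure dimension $m-n$ and degree $N$, and is cut out transversally outside a subset of smaller dimension.

In both cases the law of $F$ is unitarily invariant. The section of $X_m$ by an independent Gaussian linear form is therefore, up to isometry, distributed as $X_{m-1}$. Apply Lemma \ref{slice}(a) repeatedly, with $H=H_1^*$, and use Lemma \ref{slice}(b) to let $m\to\infty$. We get
\begin{equation}\label{telescope}
\E\,\En_\varphi(X_n)=N^2\varphi(0)+\sum_{m>n}\E\,I_{X_m}(g),\qquad g(t)=\frac{t\,\mathcal D\varphi(t)}{1-t}\ge0 .
\end{equation}
We compare the two series term by term.

Fix $m>n$ and $a,b\in\P^m$ with $0<t<1$, represented so that $\langle a,b\rangle=\sqrt t$. Let $D_\perp F$ be the derivative of $F$ along the $(m-1)$-dimensional space $\{a,b\}^\perp$. Put $J_a=\det(D_\perp F(a)D_\perp F(a)^*)$, and define $J_b$ in the same way.

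For a matrix $M=(v\,|\,M')$ of full row rank, the projection of the first basis vector onto $\ker M$ has squared norm
\[
1-v^*(MM^*)^{-1}v=\frac{\det(M'M'^*)}{\det(MM^*)} .
\]
Since $\partial_a\log t$ vanishes on $\{a,b\}^\perp$, it follows that on $X_m$
\[
|\alpha|^2=\frac{1-t}t\,\frac{J_a}{\det(DF(a)DF(a)^*)},
\]
and similarly for $|\beta|^2$. The denominator is the normal Jacobian of $F$, which cancels in the Kac--Rice formula. We use this formula in its coarea form \cite[Ch.~13]{BCSS}, which applies to nonnegative measurable weights. It gives
\begin{equation}\label{KR}
\E\,I_{X_m}(g)=C_{m,n}\iint_{\P^m\times\P^m}g(t)\,\frac{(1-t)^2}{t^2}\,\mathcal K(t)\,da\,db,
\end{equation}
where $C_{m,n}>0$ is the same in both cases and
\[
\mathcal K(t)=\E\big(\delta_0(F(a))\,\delta_0(F(b))\,J_aJ_b\big).
\]
As usual, each $\delta_0$ stands for integration over the zero set in the Gaussian space, divided by the normal Jacobian of the evaluation map.

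For the Shub--Smale system, the density of $(F(a),F(b))$ at $0$ is $\pi^{-2n}/\prod_i(1-t^{d_i})$. The matrices $D_\perp F(a)$ and $D_\perp F(b)$ are independent of these values. The entries in their $i$-th rows have variance $d_i$ and correlation $t^{(d_i-1)/2}$. By Lemma \ref{dets} with $q=m-1$,
\begin{equation}\label{KSS}
\mathcal K(t)=\frac{N^2}{\pi^{2n}}\sum_l\lambda_l\,\frac{e_l(t^{d_1-1},\ldots,t^{d_n-1})}{\prod_i(1-t^{d_i})}.
\end{equation}

For $F=Q\circ G_m$, the pair $x=G_ma$, $y=G_mb$ has density $K_t$ with respect to $\rho\otimes\rho$. We have $D_\perp F(a)=DQ(x)\eta$ and $D_\perp F(b)=DQ(y)\eta$, where $\eta$ is a $k\times(m-1)$ standard Gaussian matrix independent of $(x,y)$. With $U_x$ as in Lemma \ref{hilbert},
\[
J_a=\det(DQ(x)DQ(x)^*)\,\det\big((U_x^T\eta)(U_x^T\eta)^*\big).
\]
The first factor turns $\delta_0(Q(x))\,dx$ into the Euclidean volume on $Y$. Since $Y$ is a cone of degree $N$, its volume in any ball centered at $0$ is $N$ times that of a linear subspace of the same dimension. Therefore $\pi^{-k}e^{-\|x\|^2}d\mathrm{vol}_Y=\pi^{-n}N\mu$ for a probability measure $\mu$ on $Y$. The columns of $U_x^T\eta$ and $U_y^T\eta$ have cross-covariance $\overline{U_x^*U_y}$, so Lemma \ref{dets} yields
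\begin{equation}\label{KQ}
\mathcal K(t)=\frac{N^2}{\pi^{2n}}\sum_l\lambda_l\iint K_t(x,y)\,\|\Lambda^l(U_x^*U_y)\|_F^2\,d\mu(x)\,d\mu(y).
\end{equation}
By Lemma \ref{hilbert}, \eqref{KQ} is at least \eqref{KSS}. We conclude by \eqref{KR} and \eqref{telescope}.
\end{proof}

\subsection{Proof of the Main Theorem and of Theorem \ref{systems}}\label{proofmain}

Represent the configuration as the zeros of $Q_k\circ U$, along a sequence $k\to\infty$. Take $G$ independent of $Q_k$, and write its polar decomposition as $G=UB$. Then $U$ is a uniform isometry, and $B/\sqrt k$ tends to the identity in probability. The zeros of $Q_k\circ G$ are the images under $B^{-1}$ of those of $Q_k\circ U$. They therefore converge in law to the given configuration. Applying Proposition \ref{one} or \ref{many} conditionally on $Q_k$, we obtain \eqref{ineq} for admissible polynomials.

Fix $0<\tau<1$. Let $p_M$ be the probability density on $[0,1]$ proportional to $(1-(s-\tau)^2)^M$. The functions
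\[
\varphi_M(t)=\int_0^t\log(t/s)\,p_M(s)\,ds
\]
are polynomials with $(t\varphi_M')'=p_M\ge0$, and they converge uniformly to $\log_+(t/\tau)$. Hence \eqref{ineq} holds for $\log_+(t/\tau)$. By convexity in $\log t$, every admissible function can be written as
\[
\varphi(t)=\varphi(0)+\int_{(0,1)}\log_+(t/\tau)\,d\lambda(\tau)
\]
for a positive measure $\lambda$. Tonelli's theorem now gives \eqref{ineq} in general.

Finally, let $n=1$ and assume that $\E\,V=S_N$. The logarithmic potential is $-\log2+\sum_{p\ge1}t^p/(2p)$, and each $t^p$ is admissible. So equality holds in \eqref{ineq} for $\varphi(t)=t$. By \eqref{sphere} we have $\E\,\varepsilon(Q_k)\to0$, and thus $\varepsilon(Q_k)\to0$ in probability. By Proposition \ref{stable}, the conditional law of the zeros of $Q_k\circ G$, given $Q_k$, converges in probability to the law of the Shub--Smale roots. The unconditional law has the same limit, which must be the law of the given configuration. \qed

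\subsection{Proof of Theorem \ref{hyper}}\label{proofhyper}

The upper bound follows from $\E\,\mathcal V(Z)=S_N$ for a Shub--Smale hypersurface. For the lower bound, let $Z=\{Q=0\}$. We may assume that $Q$ is squarefree, since otherwise $\mathcal V(Z)=\infty$. Write $\sigma=\sigma_{\P^m}$ and $w=\sigma_Z/N$, which are probability measures. Let $u(a)=\log|Q(a)|^2$ for unit $a$, and put
\[
J=\int\log\|\nabla Q\|^2\,dw-\int u\,d\sigma .
\]
We denote the digamma function by $\psi$ and Euler's constant by $\gamma$.

\emph{Step 1: the energy in terms of $J$.} Let $F$ be a binary form with roots $a_i$, and let $v_i\perp a_i$ be unit vectors. We have $|F(a)|^2=c\prod_i(1-t(a,a_i))$ for some $c>0$. As in \cite{ABS}, this gives
\[
V=\frac\kappa2N^2+\frac{\log2}2N-\frac14\Big(\sum_i\log|DF(a_i)v_i|^2-N\int_{\P^1}\log|F|^2\Big).
\]
We average over lines. By Crofton's formula, the pairs $(a_i,v_i)$ have intensity
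\[
Nm\,\frac{|DQ(a)v|^2}{\|\nabla Q(a)\|^2}\,dw(a)\,dv,
\]
where $dv$ is the uniform probability on the unit sphere of $a^\perp$. For a uniform unit vector $v\in\C^m$, we have $\E(m|v_1|^2\log|v_1|^2)=1-\gamma-\psi(m+1)$. Comparing with \eqref{SN}, we obtain
\begin{equation}\label{VJ}
\mathcal V(Z)=S_N-\frac N4\big(J-\log N-\gamma-\psi(m+1)\big).
\end{equation}

\emph{Step 2: smoothing.} We follow the pattern of Elkies' bound for Green energies \cite[Ch.~VI]{Lang}, with polynomial kernels. Let $b_M=\binom{M+m}m$ for $M\ge0$, and $b_M=0$ for $M<0$. For $M\ge0$, the kernel $g_M=b_Mt^M$ has integral one in each variable. For $M\ge1$ it satisfies $\Delta g_M=M(M+m)(g_{M-1}-g_M)$. Put
\[
s_M=\iint g_M(a,b)\,u(b)\,d\sigma(b)\,dw(a),\qquad\text{so that}\quad s_0=\int u\,d\sigma .
\]
By \eqref{PL} with $X=\P^m$,
\[
s_{M-1}-s_M=\frac{mN}{M(M+m)}\Big(\iint g_M\,dw\,dw-1\Big).
\]
The operator $\int(aa^*)^{\otimes M}dw(a)$ has trace one and rank at most $b_M-b_{M-N}$. Its squared Hilbert--Schmidt norm is $\iint t^M\,dw\,dw$. Hence $\iint g_M\,dw\,dw\ge1/(1-q_M)$, where $q_M=b_{M-N}/b_M$. For $M\ge N$,
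\[
q_M-q_{M-1}=\frac{mN\,q_M}{M(M+m-N)},\qquad q_M=\prod_{i=1}^m\frac{M-N+i}{M+i}\le\Big(\frac{M+m-N}{M+m}\Big)^m .
\]
Therefore, for every $M\ge1$,
\[
s_{M-1}-s_M\ge(q_M-q_{M-1})\frac{q_M^{1/m}}{1-q_M}\ge\int_{q_{M-1}}^{q_M}\frac{q^{1/m}}{1-q}\,dq .
\]
We sum these inequalities, and use $1-q_M\sim mN/M$ together with $\int_0^1\frac{1-q^x}{1-q}\,dq=\psi(1+x)+\gamma$. As $M\to\infty$, this gives
\begin{equation}\label{up}
s_M-s_0\le-\log M+\log(mN)+\psi(1+1/m)+\gamma+o(1).
\end{equation}

\emph{Step 3: comparison with the gradient.} Fix a regular point $a\in Z$, and use the chart $b=[a+z]$ with $z\in a^\perp$. Then $u(b)=\log|Q(a+z)|^2-N\log(1+\|z\|^2)$. Under $g_M(a,\cdot)\,\sigma$, the vector $z$ is a standard Gaussian vector divided by the square root of an independent Gamma variable of parameter $M+1$. In particular,
\[
\E\log|z_1|^2=-\gamma-\psi(M+1),\qquad\E\|z\|^2=m/M .
\]
The function $\zeta\mapsto\log|Q(a+\zeta z)/\zeta|^2$ is subharmonic. Its average over $|\zeta|=1$ is thus at least $\log|DQ(a)z|^2$. Since $DQ(a)a=0$, integration in $z$ and then in $a$ gives
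\begin{equation}\label{down}
s_M\ge\int\log\|\nabla Q\|^2\,dw-\gamma-\psi(M+1)-\frac{Nm}M .
\end{equation}

Combining \eqref{up} and \eqref{down} and letting $M\to\infty$, we get $J\le\log(mN)+2\gamma+\psi(1+1/m)$. By \eqref{VJ},
\[
\mathcal V(Z)\ge S_N-\frac N4\Big(\psi(1+1/m)+\gamma+\log m-\psi(m+1)\Big).
\]
To finish, note that $\psi(m+1)>\log m$, and that $\psi(1+x)+\gamma\le\pi^2x/6$ by concavity. \qed

\section{Discussion and examples}\label{discussion}

The class of admissible potentials is large enough to control the fluctuations of point counts.

\begin{cor}
Among sectional configurations of $N$ points in $\S^2$, the Shub--Smale roots minimize the variance of the number of points in every spherical cap.
\end{cor}

\begin{proof}
Passing to the complement, we may assume that the cap has angular radius $R\le\pi/2$. Let $A(\vartheta)$ be the normalized area of the intersection of two such caps whose centers are at angle $\vartheta$. By rotation invariance, the variance is $\E\sum_{i,j}A(\vartheta_{ij})-N^2A(0)^2$. We have
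\[
A'(\vartheta)=-\frac1{2\pi}\Big(1-\frac{\cos^2R}{\cos^2(\vartheta/2)}\Big)_+^{1/2},
\]
so $A$ is convex and nonincreasing. Since $\vartheta=2\arccos\sqrt t$ is concave in $\log t$, the function $A$ is admissible.
\end{proof}

We can also compute the energies of the PEVP ensemble \eqref{pevp}. The spherical ensemble of $r$ points has pair intensity $r^2(1-t^{r-1})$ with respect to the uniform probability \cite[Ch.~5]{Kri}. For $Q=\det$ on $r\times r$ matrices, \eqref{sphere} then gives
\[
\int_0^1t^{p-2}(1-t)^2H_{\det}(t)\,dt=\frac1p-\frac1{p+r},\qquad p\ge1 .
\]
These moments determine $H_{\det}(t)=t(1-t^r)/(1-t)^2$. With entries of degree $d$, the variable $t$ is replaced by $t^d$ in the covariance. The function $H$ of the PEVP ensemble is therefore
\[
H(t)=d^2H_{\det}(t^d)=(1-t^N)\,\frac{d^2t^d}{(1-t^d)^2}.
\]
For $t=e^{-2s}$, the last fraction equals $(d/(2\sinh ds))^2$, which decreases with $d$. By \eqref{sphere} and the approximation in Section \ref{proofmain}, every admissible expected energy is nonincreasing in $d$ when $N$ is fixed. In the logarithmic case,
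\[
\E\,V-S_N=\frac14\int_0^1\big(H(t)-H_N^*(t)\big)\frac{dt}t=\frac N4\Big(1+\log r-\sum_{j=1}^r\frac1j\Big),
\]
which agrees with the formula of \cite{ACF}.

Our results do not solve Smale's problem. They determine exactly how far sectional ensembles can go towards it in expectation. Some hypothesis beyond rotation invariance is necessary, since a randomly rotated minimizer is invariant. Constructions along parallels, such as those of \cite{BE,Kab}, also fall outside our class. Theorem \ref{hyper} says what an improvement requires: an ensemble with expected energy at most $S_N-\delta N$ cannot be a random line section of hypersurfaces in $\P^m$ once $m>\pi^2/(24\delta)$.

Two questions remain open here. The first is whether the minimizer in Theorem \ref{systems} is unique for $n\ge2$. The second is the exact size of $(S_N-V_N^{(m)})/N$ for large $N$, already for plane curves.

\end{document}
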